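# Shrinkage exponential methods for quasi-optimal low-rank approximation of the Lindblad equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The state of an open quantum system is a large density matrix that is often close to a matrix of low rank. Many integrators exploit this by compressing the solution after each time step. However, their error bounds assume a nearly tangent vector field, leave the rank uncontrolled, or need a rank that grows as the step size decreases.

We remove these restrictions for the Lindblad equation by combining an exponential step of arbitrary order with eigenvalue shrinkage. The resulting methods are deterministic and preserve positivity. Up to the time discretization error, their trace-norm error on $[0,T]$ with rank $6k$ is at most $2(1+cT)$ times the best rank-$k$ error. The rate $c$ is explicit and does not depend on the Hamiltonian or on the step size. For unital noise, the factor at rank $r$ improves to $(r+1)/(r+1-k)$ for all times. For mixing systems, we obtain a bound that is uniform in time. Two lower bounds show that the linear growth in $cT$ cannot be avoided by compression from below, nor by any deterministic one-pass algorithm of comparable memory.

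## 1 Introduction

This paper concerns the time integration of large Lindblad equations [17],
$$
\dot X=-i[H,X]+\sum_{j=1}^J\Big(L_jXL_j^*-\tfrac12L_j^*L_jX-\tfrac12XL_j^*L_j\Big),\qquad X(0)=X_0\in\mathbb C^{d\times d}. \tag{1}
$$
The unknown is a density matrix, that is, a positive semidefinite matrix of trace one. The Hermitian matrix $H$ is the Hamiltonian and the $L_j$ are the jump operators. The dimension grows exponentially with the number of subsystems, and a large Hamiltonian makes the equation stiff. When the noise is weak or cools the system, $X(t)$ stays close to a matrix of small rank $k$. Can a method that stores $O(k)$ vectors then be nearly as accurate as the best rank-$k$ approximation, however small the step size? We call such a method quasi-optimal.

The dynamical low-rank approximation (DLRA) [13] projects the vector field onto the tangent space of the fixed-rank manifold. It was applied to (1) in [15]. Its robust error bounds [5, 12] assume that this projection changes the vector field very little, which does not follow from the compressibility of the solution. Other methods take a positivity-preserving step and truncate the eigenvalue decomposition [1, 6, 7, 11]. With step size $h$ and tolerance $\vartheta$ per step, the error bound in [6] is $O(h+\vartheta/h)$, and the rank is not estimated.

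Ranks have been compared with best approximation ranks for Schrödinger equations in [2, 3]. To our knowledge, the strongest result of this type that applies to (1) is due to Dolbeault, Sachsenmaier and Zoccolan [8], who treat general matrix differential equations. Their ranks exceed the optimal ones by a factor of order $1/h$, and they show that their scheme needs this factor. Their error constant grows exponentially with the final time and with the Lipschitz constant of the vector field.

We answer the question for (1), starting from the projected exponential methods of Carrel and Vandereycken [5]. We take two ideas from that work. First, the stiff Sylvester part of the equation has a rank-preserving flow, so it can be integrated exactly before compressing. Second, a factor two lost in the compression does not compound if the analysis restarts the flow at the numerical solution. We drop the tangent projection, and we replace the truncated SVD by the shrinkage step of the Frequent Directions sketch [9, 16], which descends from [18]. That sketch approximates a growing sum of positive semidefinite matrices. The new point is that its guarantee survives dissipative dynamics, at a price that we determine up to a constant.

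## 2 Notations and preliminaries

We write $\|\cdot\|_1$ for the trace norm, $\|\cdot\|_\infty$ for the spectral norm and $\preceq$ for the Loewner order. Eigenvalues $\lambda_i$ are sorted in decreasing order. The ranks satisfy $1\le k\le r<d$. For $Y\succeq0$ we put $\widehat Y=Y/\operatorname{tr}Y$. If $Y=0$, then $\widehat Y$ denotes any density matrix of rank one.

Equation (1) has the Sylvester-like form $\dot X=\mathcal FX=\mathcal LX+\mathcal GX$, where
$$
\mathcal LX=AX+XA^*,\qquad A=-iH-\tfrac12\sum_jL_j^*L_j,\qquad \mathcal GX=\sum_jL_jXL_j^* .
$$
The flow $e^{t\mathcal L}X=e^{tA}Xe^{tA^*}$ preserves rank and positivity, and $\|e^{tA}\|_\infty\le1$ for $t\ge0$.

**Definition 1 (Tail).** For $X\succeq0$, let $\tau_k(X)=\sum_{i>k}\lambda_i(X)$.

**Lemma 1 (Properties of the tail).** *Let $X,Y\succeq0$.*

(a) *If $Y\preceq aX$ with $a\ge0$, then $\tau_k(Y)\le a\,\tau_k(X)$.*

(b) *We have $|\tau_k(X)-\tau_k(Y)|\le\|X-Y\|_1$.*

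(c) *If $Y\preceq X$ and $\operatorname{tr}X=1$, then $\|X-\widehat Y\|_1\le2(1-\operatorname{tr}Y)$.*

(d) *If $\operatorname{tr}X=1$, the trace-norm distance from $X$ to the density matrices of rank at most $k$ equals $2\tau_k(X)$.*

*Proof.* Part (a) is Weyl's monotonicity theorem. Part (b) holds because $\tau_k$ is the trace-norm distance to the matrices of rank at most $k$, by the Eckart–Young–Mirsky theorem. For (c), both $\|X-Y\|_1$ and $\|Y-\widehat Y\|_1$ equal $1-\operatorname{tr}Y$. Applying (c) to the truncated SVD gives the upper bound in (d). Conversely, let $Z$ be a density matrix whose range projector $\Pi$ has rank at most $k$. Then
$$
\|X-Z\|_1\ge\operatorname{tr}\big((2\Pi-I)(Z-X)\big)=2(1-\operatorname{tr}\Pi X)\ge2\tau_k(X).\qquad\square
$$

**Definition 2 (Channel).** A channel is a linear map $\Psi$ that preserves the trace and positive semidefiniteness. We put $\gamma(\Psi)=\log\|\Psi I\|_\infty$.

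Complete positivity is not required. Since $\operatorname{tr}\Psi I=d$, we have $\gamma(\Psi)\ge0$, with equality exactly when $\Psi$ is unital, that is, $\Psi I=I$. A channel preserves the Loewner order, and every Hermitian $W$ satisfies
$$
\|\Psi W\|_1\le\|W\|_1,\qquad \|\Psi W\|_\infty\le e^{\gamma(\Psi)}\|W\|_\infty. \tag{2}
$$
The first bound follows by splitting $W$ into its positive and negative parts. The second follows from $\pm W\preceq\|W\|_\infty I$. In particular, $\gamma$ is subadditive under composition. The maps $e^{t\mathcal F}$, $t\ge0$, are channels [17].

**Definition 3 (Concentration rate).** The concentration rate of (1) is
$$
c=\lambda_1\Big(\sum_j\big(L_jL_j^*-L_j^*L_j\big)\Big)\ge0 .
$$

It plays the role that the logarithmic norm plays in [5], and it does not involve $H$.

**Lemma 2 (Concentration of the flow).** *For all $t\ge0$, we have $\gamma(e^{t\mathcal F})\le ct$.*

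*Proof.* By definition, $\mathcal FI\preceq cI$. The derivative of $s\mapsto e^{cs}e^{(t-s)\mathcal F}I$ is $e^{cs}e^{(t-s)\mathcal F}(cI-\mathcal FI)\succeq0$. Comparing $s=0$ with $s=t$ gives $e^{t\mathcal F}I\preceq e^{ct}I$. $\square$

### 2.1 Positive time steps

Let $h>0$ and $t_n=nh$. For a map that preserves Hermitian matrices, let $|||\cdot|||$ be the larger of the two operator norms induced on Hermitian matrices by $\|\cdot\|_1$ and $\|\cdot\|_\infty$. This norm is submultiplicative.

**Assumption 1 (Time step).** The linear map $\Phi$ preserves positive semidefiniteness, and $|||\Phi-e^{h\mathcal F}|||\le h\varepsilon$ for some $\varepsilon\ge0$.

The exact flow has $\varepsilon=0$. Section 4 gives computable exponential steps with $\varepsilon=O(h^p)$ for every $p$. Throughout, we abbreviate
$$
\bar c=c+2\varepsilon,\qquad \omega=\log\frac{r+1}{2k}.
$$
Observe that $\omega\ge1$ as soon as $r\ge6k$.

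### 2.2 Truncation and dynamical low-rank approximation

Let $\mathcal T_r$ denote the truncated SVD of rank $r$. It is the best compression for a single step, but it can fail completely over many steps. The mechanism is known for the DLRA; see, for instance, [14, Example 1].

**Proposition 3 (Truncation is not quasi-optimal).** *Let $r\ge2$ and $0<\delta\le1/2$. There is a Lindblad equation with $c=0$ and $\tau_2(X(t))\le\delta$ for all $t$, such that for every $h<\delta/(r-1)$ the iteration $Y_n=\mathcal T_r(e^{h\mathcal F}Y_{n-1})$, $Y_0=X_0$, satisfies*
$$
\|X(t_n)-\widehat Y_n\|_1\ge\tfrac14(1-e^{-2t_n}).
$$

*Proof.* Take $d=r+1$, $H=0$, the single jump operator $L=e_1e_2^*+e_2e_1^*$, and
$$
X_0=\operatorname{diag}\big(1-\delta,\,0,\,\tfrac{\delta}{r-1},\dots,\tfrac{\delta}{r-1}\big).
$$
The solution stays diagonal and only its first two entries change. The second one equals $(1-\delta)(1-e^{-2t})/2$. One step maps the leading entries $(y,0)$, with $0<y\le1$, to $\frac y2(1+e^{-2h},1-e^{-2h})$. The new second entry is at most $h$ and is strictly the smallest eigenvalue, so $\mathcal T_r$ removes it. Hence $(Y_n)_{22}=0$ for all $n$. $\square$

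The DLRA fails on the same example, because $e_2e_2^*$ remains normal to the manifold.

### 2.3 Contributions and outline

We show that a different compression repairs this failure for every Lindblad equation. With exact steps and $r\ge6k$, our main estimate reads
$$
\|X(t_n)-\widehat Y_n\|_1\le2(1+ct_n)\max_{t\le t_n}\ \min_{Z}\|X(t)-Z\|_1,
$$
where $Z$ ranges over the density matrices of rank at most $k$. Compared with [8], the factor $1/h$ in the rank and the exponential of the Lipschitz constant both disappear. We make no assumption on normal components, spectral gaps or the decay of the eigenvalues.

The methods and their error bounds, on finite and infinite time intervals, are the subject of Section 3. Section 4 constructs steps of arbitrary order that need $O(r)$ vectors of storage. Section 5 evaluates $c$ for standard models and proves the two lower bounds. Section 6 lists what remains open.

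## 3 Shrinkage exponential methods

For $Z\succeq0$, the shrinkage operator of [16] is
$$
\mathcal S_r(Z)=\big(Z-\lambda_{r+1}(Z)I\big)_+,
$$
where $(\cdot)_+$ is the positive part. Its value has rank at most $r$. The basic *shrinkage exponential method* iterates
$$
Y_n=\mathcal S_r(\Phi Y_{n-1}),\qquad Y_0=X_0, \tag{3}
$$
and returns the density matrix $\widehat Y_n$. By homogeneity, one may also normalize after each step.

Shrinkage discards more than truncation does, but the discarded part is spread over many directions. This is the only property that we use.

**Definition 4 (Flat matrices, admissible sequences).** For $s>0$, let
$$
\mathcal K_s=\{E\succeq0:\ \operatorname{tr}E\ge s\|E\|_\infty\}.
$$
A sequence $Y_n\succeq0$ is admissible for the maps $\Psi_n$ if $\Psi_nY_{n-1}-Y_n\in\mathcal K_{r+1}$ for all $n\ge1$.

An admissible sequence remains admissible if it is restarted at a later index or multiplied by a positive constant.

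### 3.1 Preliminary results

**Lemma 4 (Stability of flatness).** *The set $\mathcal K_s$ is a convex cone that decreases with $s$, and $I\in\mathcal K_{r+1}$. Moreover:*

(a) *$Z-\mathcal S_r(Z)\in\mathcal K_{r+1}$ for all $Z\succeq0$. In particular, (3) is admissible for $\Phi$.*

(b) *A channel $\Psi$ maps $\mathcal K_s$ into $\mathcal K_{s/\kappa}$ for every $\kappa\ge e^{\gamma(\Psi)}$.*

*Proof.* The trace is linear, the norm is subadditive, and $r+1\le d$. This gives the first claims. The eigenvalues of $Z-\mathcal S_r(Z)$ are $\min\{\lambda_i(Z),\lambda_{r+1}(Z)\}$, so the largest $r+1$ of them coincide. This proves (a). Part (b) follows from (2) and the conservation of the trace. $\square$

The next lemma replaces the truncation inequality of [5]. Its proof is the counting argument behind Frequent Directions [9].

**Lemma 5 (Shrinkage inequality).** *If $E\in\mathcal K_s$, $E\preceq X$ and $k<s$, then*
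$$
\operatorname{tr}E\le\frac{s}{s-k}\,\tau_k(X).
$$

*Proof.* By flatness and Lemma 1(a),
$$
\operatorname{tr}E\le k\|E\|_\infty+\tau_k(E)\le\frac ks\operatorname{tr}E+\tau_k(X).\qquad\square
$$

A computable step rarely preserves the trace. We restore the trace by adding a multiple of the identity. This costs nothing, since the identity is flat and can be counted as discarded. The construction is needed only in the analysis.

**Lemma 6 (Reduction to channels).** *Under Assumption 1, there is a channel $\Psi$ with $\gamma(\Psi)\le\bar ch$ and*
$$
\|(\Psi-e^{h\mathcal F})W\|_1\le4h\varepsilon\|W\|_1\qquad\text{for all Hermitian }W. \tag{4}
$$
*If $(Y_n)$ is admissible for $\Phi$, then $\widetilde Y_n=(1+h\varepsilon)^{-n}Y_n$ is admissible for $\Psi$.*

*Proof.* Put $\eta=h\varepsilon$ and define
$$
\Psi X=\frac{\Phi X}{1+\eta}+\frac{b(X)}{d}I,\qquad b(X)=\operatorname{tr}X-\frac{\operatorname{tr}\Phi X}{1+\eta}.
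$$
For $X\succeq0$, Assumption 1 gives $|\operatorname{tr}\Phi X-\operatorname{tr}X|\le\eta\operatorname{tr}X$. Hence $0\le b(X)\le\frac{2\eta}{1+\eta}\operatorname{tr}X$, and $\Psi$ is a channel. By Lemma 2,
$$
\|\Psi I\|_\infty\le\frac{e^{ch}+3\eta}{1+\eta}\le e^{ch}+2\eta\le e^{\bar ch}.
$$
For $X\succeq0$, we have
$$
(1+\eta)(\Psi-e^{h\mathcal F})X=(\Phi-e^{h\mathcal F})X-\eta\,e^{h\mathcal F}X+(1+\eta)\frac{b(X)}dI .
$$
The three terms have trace norms at most $\eta\operatorname{tr}X$, $\eta\operatorname{tr}X$ and $2\eta\operatorname{tr}X$. Splitting $W$ into its positive and negative parts gives (4). Finally,
$$
\Psi\widetilde Y_{n-1}-\widetilde Y_n=(1+\eta)^{-n}(\Phi Y_{n-1}-Y_n)+\frac{b(\widetilde Y_{n-1})}dI
$$
is a sum of two elements of $\mathcal K_{r+1}$. $\square$

### 3.2 Finite time intervals

We first treat an arbitrary sequence of channels. A channel can make the error less flat, so Lemma 5 applies only on windows where the accumulated concentration is moderate. Each window costs a factor two. As in [5], we avoid a product of these factors by restarting the flow at the numerical solution. The restarted solution lies below the exact one in the Loewner order, so earlier errors cannot increase its tail.

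**Theorem 7 (Quasi-optimality for channels).** *Let $\Psi_1,\dots,\Psi_N$ be channels and $\Gamma=\sum_n\gamma(\Psi_n)$. Let $X_n=\Psi_nX_{n-1}$, and let $(Y_n)$ be admissible with $Y_0=X_0$. Then $Y_n\preceq X_n$ for all $n$, so that*
$$
\|X_N-Y_N\|_1=\operatorname{tr}X_0-\operatorname{tr}Y_N .
$$
*Moreover:*

(i) *If $ke^\Gamma<r+1$, then*
$$
\|X_N-Y_N\|_1\le\frac{r+1}{r+1-ke^\Gamma}\,\tau_k(X_N).
$$

(ii) *If $r+1>2k$, then*
$$
\|X_N-Y_N\|_1\le2\Big(1+\frac\Gamma\omega\Big)\max_{n\le N}\tau_k(X_n).
$$

*Proof.* Write $\gamma_n=\gamma(\Psi_n)$ and $R_n=\Psi_nY_{n-1}-Y_n\in\mathcal K_{r+1}$. Let $\Psi_{n,m}=\Psi_n\cdots\Psi_{m+1}$, with $\Psi_{n,n}$ the identity map. For $m<n$, the difference between the flow restarted at $Y_m$ and the numerical solution is
$$
E_{n,m}=\Psi_{n,m}Y_m-Y_n=\sum_{j=m+1}^n\Psi_{n,j}R_j\succeq0 . \tag{5}
$$
The case $m=0$ gives $Y_n\preceq X_n$ for all $n$. Consequently, for every $m<n$,
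$$
E_{n,m}\preceq\Psi_{n,m}Y_m\preceq\Psi_{n,m}X_m=X_n .
$$
Let $\kappa_{n,m}=\exp(\gamma_{m+2}+\dots+\gamma_n)$, where an empty sum is zero. By Lemma 4, every term in (5) belongs to $\mathcal K_s$ with $s=(r+1)/\kappa_{n,m}$, and so does their sum. If $k\kappa_{n,m}<r+1$, Lemma 5 yields
$$
\operatorname{tr}Y_m-\operatorname{tr}Y_n=\operatorname{tr}E_{n,m}\le\frac{r+1}{r+1-k\kappa_{n,m}}\,\tau_k(X_n). \tag{6}
$$
Taking $m=0$ and $n=N$ proves (i).

For (ii), put $n_0=0$. As long as $n_i<N$, let $n_{i+1}$ be the largest $n\in(n_i,N]$ with $\kappa_{n,n_i}\le e^\omega$. It exists because $\kappa_{n_i+1,n_i}=1$. Since $ke^\omega=(r+1)/2$, the factor in (6) is at most two on each window $[n_i,n_{i+1}]$. If $n_{i+1}<N$, maximality gives
$$
\gamma_{n_i+2}+\dots+\gamma_{n_{i+1}+1}>\omega .
$$
These index ranges are disjoint, so there are at most $1+\Gamma/\omega$ windows. Summing (6) over them proves (ii). $\square$

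Neither bound involves the number of steps. We now return to the Lindblad equation.

**Theorem 8 (Convergence on finite intervals).** *Under Assumption 1, let $(Y_n)$ be admissible for $\Phi$ with $Y_0=X_0$, for instance the method (3).*

(i) *If $ke^{\bar ct_n}<r+1$, then*
$$
\|X(t_n)-\widehat Y_n\|_1\le\frac{r+1}{r+1-ke^{\bar ct_n}}\Big(2\tau_k(X(t_n))+12\,t_n\varepsilon\Big).
$$

(ii) *If $r+1>2k$, then*
$$
\|X(t_n)-\widehat Y_n\|_1\le2\Big(1+\frac{\bar c\,t_n}{\omega}\Big)\Big(\max_{t\le t_n}2\tau_k(X(t))+12\,t_n\varepsilon\Big).
$$

*Proof.* Take $\Psi$ and $\widetilde Y_n$ from Lemma 6, and let $X_n=\Psi^nX_0$. We have the telescoping identity
$$
\Psi^n-e^{t_n\mathcal F}=\sum_{i=0}^{n-1}\Psi^i(\Psi-e^{h\mathcal F})e^{t_{n-1-i}\mathcal F}. \tag{7}
$$
With (2) and (4), it gives $\|X_n-X(t_n)\|_1\le4t_n\varepsilon$. Hence $\tau_k(X_n)\le\tau_k(X(t_n))+4t_n\varepsilon$ by Lemma 1(b). The matrices $Y_n$ and $\widetilde Y_n$ have the same normalization, so Lemma 1(c) gives
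$$
\|X(t_n)-\widehat Y_n\|_1\le2(1-\operatorname{tr}\widetilde Y_n)+4t_n\varepsilon. \tag{8}
$$
We bound $1-\operatorname{tr}\widetilde Y_n$ by Theorem 7 with $\Gamma\le\bar ct_n$. The last term of (8) is absorbed because both prefactors are at least one. $\square$

By Lemma 1(d), the quantity $2\tau_k$ is exactly the best error among density matrices of rank at most $k$. For $c=\varepsilon=0$, the method is therefore within a factor $(r+1)/(r+1-k)$ of it, at all times and for all $k\le r$ simultaneously. In the example of Proposition 3, its error never exceeds $6\delta$.

**Remark 1.** The proof of Lemma 2 carries over to time-dependent $H$ and $L_j$. Theorem 7 then applies to the exact propagators with $\Gamma\le\int_0^Tc(t)\,dt$.

### 3.3 Infinite time intervals

When $c>0$, the bounds above deteriorate with time. This is a problem for the computation of steady states. The next theorem shows that the normalized method forgets its old errors when the dynamics does.

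**Theorem 9 (Convergence uniformly in time).** *In the setting of Theorem 8, let $r+1>2k$. Suppose that, for some $t_*\ge h$,*
$$
\|e^{t_*\mathcal F}W\|_1\le\tfrac14\|W\|_1\qquad\text{for all traceless Hermitian }W .
$$
*Define*
$$
\Lambda=2\Big(1+\frac{2\bar c\,t_*}{\omega}\Big),\qquad m=\lceil\log_2(16\Lambda)\rceil,\qquad\tau=\sup_{t\ge0}\tau_k(X(t))+16\,t_*\varepsilon .
$$
*If $8m\Lambda\tau\le1$, then*
$$
\sup_{n\ge0}\|X(t_n)-\widehat Y_n\|_1\le25\,\Lambda\,\tau .
$$
*Without this smallness condition, the same bound holds with $16m$ in place of $25$.*

*Proof.* Since $m\ge5$ and two density matrices are at distance at most $2$, the last claim follows from the first. Assume $8m\Lambda\tau\le1$, and take $\Psi$, $\widetilde Y_n$ and $X_n$ as in the previous proof.

Let $N=\lceil t_*/h\rceil$, so that $t_*\le Nh\le2t_*$. The smallness condition implies $8t_*\varepsilon\le1/4$. By (4) and (7), every traceless Hermitian $W$ thus satisfies
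$$
\|\Psi^NW\|_1\le\big(\tfrac14+8t_*\varepsilon\big)\|W\|_1\le\tfrac12\|W\|_1 . \tag{9}
$$
The range of $\Psi-e^{h\mathcal F}$ consists of traceless matrices. Inserting (9) into (7) gives
$$
\|X_n-X(t_n)\|_1\le4h\varepsilon\sum_{i\ge0}2^{-\lfloor i/N\rfloor}\le16t_*\varepsilon . \tag{10}
$$
In particular, $\tau_k(X_n)\le\tau$ for all $n$.

We now work with blocks of $N$ steps. Whenever $Y_{jN}\ne0$, define
$$
Z_j=\widehat Y_{jN},\qquad a_j=\|X_{jN}-Z_j\|_1,\qquad\mu_j=1-\frac{\operatorname{tr}\widetilde Y_{(j+1)N}}{\operatorname{tr}\widetilde Y_{jN}} .
$$
The sequence $(\widetilde Y_{jN+i}/\operatorname{tr}\widetilde Y_{jN})_{i\ge0}$ is admissible for $\Psi$, starts at $Z_j$ and has nonincreasing trace. Theorem 7(ii) and Lemma 1(c) give
$$
\mu_j\le\Lambda\max_{0\le i\le N}\tau_k(\Psi^iZ_j), \tag{11}
$$
$$
\|X_{jN+i}-\widehat Y_{jN+i}\|_1\le\|\Psi^i(X_{jN}-Z_j)\|_1+2\mu_j,\qquad0\le i\le N . \tag{12}
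$$

We claim that $Y_{jN}\ne0$, $a_j\le16\Lambda\tau$ and $\mu_j\le4\Lambda\tau$ for all $j$. Suppose that this holds for all indices smaller than $j$. For $j=0$, we have $Y_0\neq0$ and $a_0=0$. For $j\ge1$, we have $Y_{jN}\ne0$ because $\mu_{j-1}<1$, and (9) and (12) give
$$
a_j\le\tfrac12a_{j-1}+2\mu_{j-1}\le16\Lambda\tau .
$$

It remains to bound $\mu_j$. Applying Lemma 1(b) to $Z_j$ directly would lose another factor $\Lambda$, so we restart $m$ blocks earlier. Let $l=\max\{j-m,0\}$. Then
$$
\frac{\operatorname{tr}\widetilde Y_{jN}}{\operatorname{tr}\widetilde Y_{lN}}=\prod_{i=l}^{j-1}(1-\mu_i)\ge1-4m\Lambda\tau\ge\frac12 .
$$
Together with (5), this shows that $Z_j\preceq2V$, where $V=\Psi^{(j-l)N}Z_l$. If $l=0$, then $V=X_{jN}$. Otherwise, (9) gives $\|V-X_{jN}\|_1\le2^{-m}a_l\le\tau$. In both cases, Lemma 1(a,b) yields
$$
\tau_k(\Psi^iZ_j)\le2\tau_k(\Psi^iV)\le2\big(\tau_k(X_{jN+i})+\tau\big)\le4\tau .
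$$
By (11), $\mu_j\le4\Lambda\tau$, and the claim is proved.

Finally, (12) bounds $\|X_n-\widehat Y_n\|_1$ by $24\Lambda\tau$ for all $n$. Adding (10) completes the proof. $\square$

## 4 Efficient implementation with exponential steps

### 4.1 Steps of arbitrary order

We integrate $\mathcal L$ exactly, as in [5]. To keep the step positive, we discretize the variation-of-constants formula with positive weights. The following nested scheme is that of [11] with exact exponentials; see also [4]. We need its error in the norm of Assumption 1.

Fix $p\ge1$ and a quadrature rule on $[0,1]$ with $\nu$ nodes $\theta_i$ and weights $b_i>0$, exact for polynomials of degree less than $p$. Define $\Phi^{[0]}_t=e^{t\mathcal L}$ and
$$
\Phi_t^{[q]}=e^{t\mathcal L}+t\sum_{i=1}^\nu b_i\,e^{(1-\theta_i)t\mathcal L}\,\mathcal G\,\Phi^{[q-1]}_{\theta_it},\qquad q=1,\dots,p . \tag{13}
$$
Let $g=|||\mathcal G|||$, and define $\mathcal G_0=\mathcal G$ and $\mathcal G_{q+1}=\mathcal G_q\mathcal F-\mathcal L\mathcal G_q$.

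**Theorem 10 (Accuracy of the exponential step).** *If $hg\le1/2$, then $\Phi=\Phi_h^{[p]}$ satisfies Assumption 1 with*
$$
\varepsilon=\Big(2g^{p+1}+\frac{8}{p!}|||\mathcal G_p|||\Big)h^p .
$$
*The constant is bounded in terms of $p$, $J$ and the spectral norms of the iterated commutators $\operatorname{ad}_H^q(L_j)$, $0\le q\le p$. It does not otherwise depend on $H$ or $d$.*

*Proof.* Positivity is clear from (13). Since $c\le\|\mathcal GI\|_\infty\le g$, Lemma 2 and (2) give $|||e^{t\mathcal F}|||\le2$ for $0\le t\le h$. Also $|||e^{t\mathcal L}|||\le1$. The variation-of-constants formula reads
$$
e^{t\mathcal F}=e^{t\mathcal L}+\int_0^tf(s)\,ds,\qquad f(s)=e^{(t-s)\mathcal L}\mathcal Ge^{s\mathcal F},
$$
and $f^{(p)}(s)=e^{(t-s)\mathcal L}\mathcal G_pe^{s\mathcal F}$. By Taylor's theorem, the quadrature error for $f$ is at most $4t^{p+1}|||\mathcal G_p|||/p!$. Therefore $\alpha_q=\sup_{t\le h}|||\Phi_t^{[q]}-e^{t\mathcal F}|||$ satisfies
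$$
\alpha_0\le2hg,\qquad\alpha_q\le hg\,\alpha_{q-1}+\frac{4h^{p+1}}{p!}|||\mathcal G_p||| .
$$
Solving this recursion gives $\alpha_p\le h\varepsilon$.

For the last claim, write $\mathcal L=\mathcal H+\mathcal D$ with $\mathcal HX=-i[H,X]$. The map $\mathcal D$ involves only the $L_j$, and
$$
\mathcal G_{q+1}=(\mathcal G_q\mathcal H-\mathcal H\mathcal G_q)+\mathcal G_q(\mathcal D+\mathcal G)-\mathcal D\mathcal G_q .
$$
The commutator of $X\mapsto BXC$ with $\mathcal H$ is $X\mapsto i[H,B]XC+iBX[H,C]$. By induction and the Leibniz rule, $\mathcal G_p$ is a linear combination of maps $X\mapsto BXC$ in which $B$ and $C$ are products of the $\operatorname{ad}_H^q(L_j)$ and their adjoints. The coefficients and the numbers of terms and factors depend only on $p$ and $J$. $\square$

Large commutators force a small step size. By Theorem 8, this increases the number of steps but not the rank.

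### 4.2 Storage and choice of the rank

Expanding (13) gives $\Phi Y=\sum_{a=1}^KM_aYM_a^*$ with $K=\sum_{q=0}^p(\nu J)^q$. Each $M_a$ is a scalar multiple of a product of at most $p$ jump operators and $p+1$ exponentials of $A$. We process the terms one at a time:
$$
W_0=0,\qquad W_a=\mathcal S_r\big(W_{a-1}+M_aY_{n-1}M_a^*\big),\qquad Y_n=W_K .
$$
The difference $\Phi Y_{n-1}-Y_n$ is the sum of the $K$ discarded parts, so it belongs to $\mathcal K_{r+1}$. Theorems 8 and 9 therefore apply without change. For an initial value of rank at most $r$, each update applies $M_a$ to $r$ vectors and computes one SVD of a $d\times2r$ matrix. Apart from the workspace for applying the exponentials, the storage is $O(r)$ vectors, independently of $J$, $p$ and $h$.

The rank need not be known in advance, because (8) is an a posteriori bound. Given a tolerance $\vartheta$ and $T=t_N$, run the method with $r=1,2,4,\dots$ until $1-\operatorname{tr}\widetilde Y_N\le\vartheta$. The error at time $T$ is then at most $2\vartheta+4T\varepsilon$. Suppose that some $k\le d/12$ satisfies
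$$
\max_{t\le T}\tau_k(X(t))+4T\varepsilon\le\frac{\vartheta}{2(1+\bar cT)} .
$$
By Theorem 7(ii), the test succeeds whenever $r\ge6k$, so the search stops with $r<12k$.

## 5 Examples and lower bounds

### 5.1 Application to qubits and oscillators

Normal jump operators do not contribute to $c$. Dephasing and depolarizing noise thus have $c=0$, whatever their strength. Likewise, a circuit of unitary gates with Pauli noise has $\Gamma=0$, and Theorem 7(i) gives a bound that is independent of its depth. If qubit $j$ also decays at rate $\kappa_j$, then $c=\sum_j\kappa_j$.

Next, let $a$ be the annihilation operator of an oscillator truncated to $d\ge2$ levels, so that $aa^*-a^*a=I-d\,e_de_d^*$. Thermal damping and dephasing are described by
$$
L_1=\sqrt{\kappa(\bar n+1)}\,a,\qquad L_2=\sqrt{\kappa\bar n}\,a^*,\qquad L_3=\sqrt{\kappa'}\,a^*a .
$$
Here $c=\kappa$ for every truncation level, temperature and Hamiltonian, although the Lipschitz constant of $\mathcal F$ is unbounded as $d\to\infty$.

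### 5.2 A lower bound for compression from below

The next theorem shows that the term $cT/\omega$ in Theorem 8(ii) is sharp up to a constant. It covers truncation, shrinkage and any other rule that only removes positive semidefinite matrices, even one that knows the exact solution.

**Theorem 11 (Sharpness for the Lindblad equation).** *Let $k\ge2$, $r\ge6k$, $T\ge8$ and $0<\beta\le1/(4T)$. There is a Lindblad equation with $c=2$ and an initial value of rank one such that the following holds. If $h=T/N\le1/8$, every sequence with*
$$
Y_0=X_0,\qquad0\preceq Y_n\preceq e^{h\mathcal F}Y_{n-1},\qquad\operatorname{rank}Y_n\le r
$$
*satisfies*
$$
\|X(T)-Y_N\|_1\ge\frac{\beta T}2\ge\frac{cT}{32\,\omega}\max_{t\le T}\tau_k(X(t)).
$$
*The same bound holds for $\widehat Y_N$ if $\operatorname{tr}Y_N\ge1/2$.*

*Proof.* Take $k-1$ complete binary trees of depth $D=\lceil\log_2(8r/(k-1))\rceil$. Together they have $\ell\ge8r$ leaves. Since $\omega\ge1$,
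$$
D\le5+\log_2(r/k)\le6+\omega/\log2\le8\omega .
$$
Index the basis by the vertices and by one additional source $0$. Let $H=0$ and $X_0=e_0e_0^*$. The jump operators are $\sqrt{\beta/\ell}\,e_ve_0^*$ for each leaf $v$, and $e_we_v^*$ for each vertex $v$ with parent $w$.

The diagonal of any solution obeys the corresponding rate equations, and $X(t)$ is diagonal. The matrix in Definition 3 is also diagonal, with entries equal to the incoming minus the outgoing rates. The largest entry occurs at the roots, so $c=2$.

Number the levels from the leaves, and let $x_i(t)$ be the mass of $X(t)$ on level $i$. Then
$$
\dot x_1=\beta e^{-\beta t}-x_1,\qquad\dot x_i=x_{i-1}-x_i\quad(2\le i\le D).
$$
Hence $x_i\le\beta$ for $i\le D$. Keeping the source and the $k-1$ roots shows that $\tau_k(X(t))\le D\beta\le8\omega\beta$. This is the second inequality.

For the first one, let $\Pi_1$ project onto the leaves and $\Pi$ onto the other vertices of the trees. By induction, $Y_n\preceq X(t_n)$. By symmetry, each leaf carries mass at most $\beta/\ell$, so $\Pi_1Y_n\Pi_1\preceq(\beta/\ell)\Pi_1$. This matrix has rank at most $r$, and therefore $\operatorname{tr}\Pi_1Y_n\le\beta/8$.

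During one step, the mass on the leaves thus stays below $\beta/8+\beta h\le\beta/4$. The mass in $\Pi$ grows at a rate equal to the mass on the leaves, and compression cannot increase it. It follows that $\operatorname{tr}\Pi Y_N\le\beta T/4$. On the other hand,
$$
\operatorname{tr}\Pi X(T)=1-e^{-\beta T}-x_1(T)\ge\beta T\big(1-\tfrac12\beta T\big)-\beta\ge\tfrac34\beta T .
$$
This proves the bound for $Y_N$. If $\operatorname{tr}Y_N\ge1/2$, then $\operatorname{tr}\Pi(X(T)-\widehat Y_N)\ge\beta T/4$. This difference of density matrices is traceless, so its trace norm is at least $\beta T/2$. $\square$

### 5.3 A lower bound for all one-pass algorithms

For general channels, the obstruction is not tied to the Loewner order. A *deterministic one-pass algorithm with $B$ bits* has a state $s_n\in\{0,1\}^B$ that evolves as $s_n=f_n(s_{n-1},\Psi_n)$ for arbitrary functions $f_n$. Its output is an arbitrary matrix-valued function of the last state. The proof below is a fooling argument of the kind used for streaming algorithms.

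**Theorem 12 (Sharpness for one-pass algorithms).** *Let $k\ge3$, $q\ge1$, $D\ge6q$ and $d=D+k$. Let $m\ge1$, $0<\beta\le1/(2m)$ and $X_0=e_0e_0^*$, where $e_0$ is a unit vector. For every deterministic one-pass algorithm with $B\le Dq/6$ bits, there are $2m$ completely positive channels with*
$$
\max_n\tau_k(X_n)\le\beta,\qquad\Gamma\le m\log(2+8q/k),
$$
*for which the output is at trace-norm distance at least $\frac38m\beta$ from $X_{2m}$.*

*Proof.* Decompose $\mathbb C^d=\mathbb Ce_0\oplus S\oplus S'\oplus\mathbb C^D$, where $\dim S=\lfloor(k-1)/2\rfloor$ and $\dim S'=\lceil(k-1)/2\rceil$. Both dimensions are at least $k/4$. Let $\sigma$ and $\sigma'$ be the normalized projectors onto $S$ and $S'$.

By Lemma 13 in the appendix, there are more than $2^B$ orthogonal projectors of rank $q$ in $\mathbb C^D$ with $\operatorname{tr}PP'<q/2$ for each pair. To each of them we associate the channel
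$$
\mathcal A_PX=CXC+\beta\,(e_0^*Xe_0)\,P/q,\qquad C=I-(1-\sqrt{1-\beta})\,e_0e_0^* .
$$

We build two input sequences in $m$ rounds, keeping the algorithm in the same state on both. By the pigeonhole principle, two distinct channels $\mathcal A_P$ and $\mathcal A_{P'}$ send the current state to the same next state. Append $\mathcal A_P$ to the first sequence and $\mathcal A_{P'}$ to the second. Let $Q$ project onto the sum of the ranges of $P$ and $P'$, and append to both sequences the channel
$$
\mathcal BX=(I-Q)X(I-Q)+\operatorname{tr}(PX)\,\sigma+\operatorname{tr}((Q-P)X)\,\sigma' .
$$
We have $\|\mathcal A_PI\|_\infty\le2$ and $\|\mathcal BI\|_\infty\le1+4q/k$, which gives the bound on $\Gamma$. After each round, both exact solutions are supported on the $k$-dimensional space $\mathbb Ce_0\oplus S\oplus S'$. Within a round, the mass outside this space is at most $\beta$. This gives the bound on the tails.

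In round $j$, a mass $\beta(1-\beta)^{j-1}$ leaves $e_0$. All of it reaches $S$ in the first sequence, and less than half of it does in the second. The final masses on $S$ therefore differ by at least
$$
\tfrac12\big(1-(1-\beta)^m\big)\ge\tfrac38m\beta .
$$
The two final density matrices are thus at distance at least $\frac34m\beta$. The algorithm returns the same output for both, so one of its two errors is at least half this distance. $\square$

An algorithm that stores $O(r)$ vectors with $w$ bits per entry is covered by $q=O(rw)$ when $d$ is large. Its worst-case factor is then at least of order $\Gamma/\log(2+rw/k)$. This matches Theorem 7(ii), except for the word length inside the logarithm.

## 6 Conclusion and future works

We have shown that compressibility of the solution is enough to integrate the Lindblad equation accurately in low rank. The methods are deterministic, preserve positivity, have arbitrary order, and use a rank that does not depend on the step size. Their quasi-optimality factor is $O(1+cT/\omega)$, which is sharp for compression from below. For mixing systems, $T$ can be replaced by the mixing time, up to a logarithm that disappears when the tail is small.

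Our results are theoretical. They assume exact arithmetic, and we report no numerical experiments. They are also less informative when $c$ itself is large, as for two-photon loss, where $c$ grows with the truncation level. It would be useful to find a version of $c$ that only sees the states actually visited. Another question is whether the order argument extends to Riccati equations, whose flows are monotone but nonlinear, or to factors stored as tensor networks.

## References

[1] D. Appelö, Y. Cheng. Kraus is king: high-order completely positive and trace preserving (CPTP) low rank method for the Lindblad master equation. *J. Comput. Phys.* 534 (2025), 114036.

[2] M. Bachmayr, M. Dolbeault, P. Sachsenmaier. Iterative thresholding low-rank time integration. arXiv:2507.15848.

[3] M. Bachmayr, T. Jin, P. Sachsenmaier, F. Vismara. Iterative thresholding low-rank time integration for high-dimensional problems. arXiv:2608.06905.

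[4] Y. Cao, J. Lu. Structure-preserving numerical schemes for Lindblad equations. *J. Sci. Comput.* 102 (2025), 27.

[5] B. Carrel, B. Vandereycken. Projected exponential methods for stiff dynamical low-rank approximation problems. arXiv:2312.00172.

[6] H. Chen, A. Borzì, D. Janković, J.-G. Hartmann, P.-A. Hervieux. Full- and low-rank exponential Euler integrators for the Lindblad equation. *SIAM J. Sci. Comput.* 48 (2026). arXiv:2408.13601.

[7] Y.-T. Chen, C. Farquhar, R. M. Parrish. Low-rank density-matrix evolution for noisy quantum circuits. *npj Quantum Inf.* 7 (2021), 61.

[8] M. Dolbeault, P. Sachsenmaier, F. Zoccolan. Accurate rank-controlled step-truncation methods for matrix differential equations. arXiv:2611.29710.

[9] M. Ghashami, E. Liberty, J. M. Phillips, D. P. Woodruff. Frequent Directions: simple and deterministic matrix sketching. *SIAM J. Comput.* 45 (2016), 1762–1792.

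[10] P. Hayden, D. W. Leung, A. Winter. Aspects of generic entanglement. *Comm. Math. Phys.* 265 (2006), 95–117.

[11] J. Hu, D. Appelö, Y. Cheng. Arbitrary high order low-rank completely positive and trace preserving (CPTP) schemes for Lindblad equations with time-dependent Hamiltonian. arXiv:2511.12012.

[12] E. Kieri, C. Lubich, H. Walach. Discretized dynamical low-rank approximation in the presence of small singular values. *SIAM J. Numer. Anal.* 54 (2016), 1020–1038.

[13] O. Koch, C. Lubich. Dynamical low-rank approximation. *SIAM J. Matrix Anal. Appl.* 29 (2007), 434–454.

[14] H. Y. Lam, G. Ceruti, D. Kressner. Randomized low-rank Runge–Kutta methods. *SIAM J. Matrix Anal. Appl.* 46 (2025).

[15] C. Le Bris, P. Rouchon. Low-rank numerical approximations for high-dimensional Lindblad equations. *Phys. Rev. A* 87 (2013), 022125.

[16] E. Liberty. Simple and deterministic matrix sketching. *Proc. ACM SIGKDD* (2013), 581–588. See also arXiv:2202.01780.

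[17] G. Lindblad. On the generators of quantum dynamical semigroups. *Comm. Math. Phys.* 48 (1976), 119–130.

[18] J. Misra, D. Gries. Finding repeated elements. *Sci. Comput. Program.* 2 (1982), 143–152.

## Appendix A. A packing of projectors

The following estimate is standard. Its proof uses the Gaussian comparison from [10].

**Lemma 13 (Packing).** *If $D\ge6q$, there are at least $e^{Dq/8}>2^{Dq/6}$ orthogonal projectors of rank $q$ in $\mathbb C^D$ such that $\operatorname{tr}PP'<q/2$ for any two distinct ones.*

*Proof.* Let $G\in\mathbb C^{D\times q}$ have independent standard complex Gaussian entries, and let $P$ project onto its range. Unitary invariance gives $\mathbb E[GG^*\mid P]=DP$. For a fixed projector $P'$ of rank $q$, Jensen's inequality yields
$$
\mathbb E\exp\big(\tfrac D2\operatorname{tr}PP'\big)\le\mathbb E\exp\big(\tfrac12\operatorname{tr}P'GG^*\big)=2^{q^2}.
$$
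By Markov's inequality and $D\ge6q$,
$$
\mathbb P\big(\operatorname{tr}PP'\ge q/2\big)\le2^{q^2}e^{-Dq/4}\le e^{-Dq/8}.
$$
Take a maximal family with the required pairwise property; it is finite by compactness. By maximality, every projector $P$ of rank $q$ satisfies $\operatorname{tr}PP'\ge q/2$ for some member $P'$. The union bound shows that the family has at least $e^{Dq/8}$ members. $\square$
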